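\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}^n}
\newcommand{\s}{\mathbb{P}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Homology surjectivity for spaces of $J$-holomorphic curves in $\p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller showed that, for any compatible almost complex structure $J$ on $\mathbb P^2$, the based $J$-holomorphic spheres of degree $k$ generate the homology of $\Omega^2_k\mathbb P^2$ in dimensions $j\le 3k-3$. We prove such a theorem for every tame $J$ on $\p$, for all $n\ge2$, in the optimal range $j<(2n-1)(k+1)$. For arbitrary smooth $J$ the statement is of \v Cech type. It holds in singular homology for an open dense set of $J$, and an example shows that it does not hold in singular homology for every tame $J$. We also treat maps from a fixed Riemann surface of any genus, for every $J$ when $n=2$ and for an open dense set of $J$ when $n\geq 3$. The proof cuts out compact families of curves by conditions on their area measures and follows these families to the standard complex structure.
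\end{abstract}

\section{Introduction}

For many complex manifolds, holomorphic curves of large degree account for all of the low dimensional homology of the space of continuous maps. We study how much of this survives when the complex structure of the target is deformed to an almost complex structure. We begin with notation.

Throughout, $n\ge2$, $p=[1:0:\dots:0]\in\p$, and $\omega$ is the Fubini--Study form in which a line has area $1$. An almost complex structure $J$, always assumed smooth, is \emph{tame} if $\omega(v,Jv)>0$ for $v\neq0$. Compatible structures are tame. The standard structure is $J_0$. Unless we say otherwise, homology is singular homology with coefficients in any commutative ring.

\begin{definition}
Fix a closed Riemann surface $\Sigma$ of genus $g$ and a point $x_0\in\Sigma$. Let $\Map_k$ be the space of continuous maps $u:\Sigma\to\p$ of degree $k$ with $u(x_0)=p$, and let $\Hol_k(J)$ be the subspace of $J$-holomorphic maps. When $g=0$ we take $(\Sigma,x_0)=(\s,\infty)$, so that $\Map_k=\Omega^2_k\p$.
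\end{definition}

\begin{theorem}[Segal {[Se]}]
The inclusion $\Hol_k(J_0)\to\Map_k$ induces an isomorphism on $H_j$ for $j<(2n-1)(k-2g)$ and a surjection for $j=(2n-1)(k-2g)$.
\end{theorem}

Eliashberg asked whether $J_0$ can be replaced here by any compatible $J$ (see [Mi1]). The closest earlier results are due to Miller, and they concern surjectivity for $n=2$. In [Mi1] he proved surjectivity for $g=0$ and $j\le 3k-3$. In [Mi2] he proved it for any genus and $j\le(k-g-1)/3$, provided the complex structure of $\Sigma$ is allowed to vary or is specially chosen. Both proofs depend on automatic transversality in real dimension four, and [Mi2] leaves open the cases of $n\geq3$ and of a prescribed domain. Related questions are discussed in [CJS] and [Sa]. For integrable rationally connected targets, Beraldo [Be] has proved an equivalence after stabilizing the degree.

For $n\ge3$ the space $\Hol_k(J)$ can be badly behaved locally, so we formulate surjectivity as follows.

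\begin{definition}
A compact set $Z\subset\Map_k$ \emph{carries} a class in $H_*(\Map_k)$ if, for every neighborhood $U$ of $Z$, the class is in the image of $H_*(U)$.
\end{definition}

Our main result places no condition on $J$ beyond tameness.

\begin{theorem}\label{main}
Let $g=0$, $k\ge1$, and let $J$ be any tame almost complex structure on $\p$. Some compact subset of $\Hol_k(J)$ carries the whole image of $H_*(\Hol_k(J_0))\to H_*(\Omega^2_k\p)$. In particular, it carries $H_j(\Omega^2_k\p)$ for all
\[ j<(2n-1)(k+1). \]
\end{theorem}

The range is optimal for all $n$ and $k$, because surjectivity fails for $J_0$ in dimension $(2n-1)(k+1)$. In positive genus we need one condition on $J$.

\begin{definition}
A \emph{$J$-line based at $q$} is a degree one $J$-holomorphic map $\ell:\s\to\p$ with $\ell(\infty)=q$. We call $J$ \emph{immersive} if $d\ell(\infty)\neq0$ for every $J$-line based at $p$. A based $J$-holomorphic map $u$ is \emph{regular} if the linearized Cauchy--Riemann operator $D_u$, restricted to sections vanishing at the base point, is onto.
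\end{definition}

Immersive structures are open and dense, and for $n=2$ every tame structure is immersive (Lemma \ref{generic}).

\begin{theorem}\label{genus}
Let $g\ge1$, $k\ge g+1$, and let $J$ be tame and immersive. For every $(\Sigma,x_0)$, some compact subset of $\Hol_k(J)$ carries $H_j(\Map_k)$ for all
\[ j<\max\{k-g,\ (2n-1)(k-3g)+2g\}. \]
If $\Sigma$ is a double cover of $\s$, or if $(\Sigma,x_0)$ lies in a certain dense Zariski open subset of moduli space, this also holds for all $j<(2n-1)(k-2g)+g$, and hence throughout Segal's range.
\end{theorem}

The next theorem says what these statements mean for $\Hol_k(J)$ itself.

\begin{theorem}\label{singular}
\begin{enumerate}
\item[(a)] Under the hypotheses and in the ranges of Theorems \ref{main} and \ref{genus}, the restriction $H^j(\Map_k)\to\check H^j(\Hol_k(J))$ to \v Cech cohomology is injective over every field.
\item[(b)] The classes named in those theorems come from the singular homology of $\Hol_k(J)$ in each of the following cases: $n=2$; $J$ is real analytic; $g=0$ and all $J$-lines based at $p$ are regular. The last condition is open and dense.
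\item[(c)] For each $n\ge3$ there is a tame $J$ for which the map $H_{2n-1}(\Hol_1(J);\Z)\to H_{2n-1}(\Omega^2_1\p;\Z)=\Z$ is zero.
\end{enumerate}
\end{theorem}

Like Miller's theorems, these results say nothing about injectivity in homology. In positive genus they fall short of the surjective half of Segal's theorem in two ways. For $n\geq 3$ we assume that $J$ is immersive, and for the remaining special curves our range is shorter than Segal's by up to $(2n-3)g+1$. We do not know whether the example in (c) can be made compatible.

The idea of building classes out of degree one curves and identifying them through [CCMM] is Miller's. Our change is to dispense with analytic gluing. We impose finitely many linear conditions on the measure $u^*\omega$ which force each unit of area to sit at a prescribed place and scale. This prevents bubbling along an entire path from $J$ to $J_0$, and at $J_0$ the solutions can be described explicitly. Several ingredients are borrowed. The conditions are modeled on Hersch's balancing [He] and on the centers and scales of instantons [D], [T]. Continuation in \v Cech cohomology goes back to Floer [F] and Hofer [Ho]. Invariants of minimal area spheres which take values in a mapping space appear in [Mc] and [SW]. The residue relation of Section 5 is a version of the obstruction studied in [I], [Z] and [ES].

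Section 2 collects facts about lines, and Section 3 contains the homotopy theory. The compact families are constructed in Section 4. Theorems \ref{main} and \ref{genus} are proved in Section 5, and Theorem \ref{singular} in Section 6.

\section{Degree one maps and compactness}

In this section we recall the analysis that we need, choose a normalization for lines, and show that immersive structures are generic. From now on $J_t$, $t\in[0,1]$, is a smooth path of tame structures from $J_0$ to $J_1=J$. Such a path exists because the space of tame structures is contractible [G].

\begin{definition}
An \emph{ideal $J_t$-map} of degree $k$ is a pair $(u,D)$, where $u:\Sigma\to\p$ is $J_t$-holomorphic, $D$ is an effective divisor, $\deg u+\deg D=k$, and either $u(x_0)=p$ or $x_0\in D$. Its \emph{measure} is the nonnegative measure $\mu=u^*\omega+\delta_D$ of mass $k$.
\end{definition}

We use three standard facts. They hold uniformly over compact families of almost complex structures.

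\begin{enumerate}
\item[(F1)] (Gromov compactness, [MS, Chapters 4 and 5].) Any sequence of ideal $J_{t_\nu}$-maps of degree $k$ has a subsequence converging to an ideal $J_t$-map $(u,D)$. This means that the measures converge weakly and the maps converge in $C^\infty_{loc}$ away from $D$. The same holds for sequences of bounded mass on disks exhausting $\C$, and the limit map then extends to $\s$.
\item[(F2)] ([MS, Lemma 4.7.3].) If a pseudoholomorphic map on $[-T,T]\times S^1$ has sufficiently small area, then the image of $[-T+S,T-S]\times S^1$ has diameter $O(e^{-S/2})$ for $S\geq2$, uniformly in $T$. By interior estimates and Stokes' theorem, this also applies to maps into a sufficiently small ball.
\item[(F3)] ([MS, Lemma 4.3.1].) A pseudoholomorphic map of sufficiently small area $A$ on a disk of radius $r$ has derivative $O(\sqrt A/r)$ at the center.
\end{enumerate}

Let $s$ be the affine coordinate on $\s$. The $J_0$-lines based at $q=[\hat q]$, where $|\hat q|=1$, are the maps
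\[ s\mapsto[(s-a)\hat q+v],\qquad a\in\C,\quad 0\ne v\perp\hat q . \]
We regard $v$ as a tangent vector at $q$. The area measure $\mu_{a,r}$ of this line depends only on $a$ and $r=|v|$, and has density $r^2/\pi(r^2+|s-a|^2)^2$. We call the line \emph{standard} if $a=0$ and $|v|=1$. The standard lines based at $q$ form a sphere $S^{2n-1}$. By [Se], this sphere generates $\pi_{2n-1}$ of the $(2n-2)$-connected space $\Omega^2_1\p\simeq\Omega^2S^{2n+1}$.

\begin{lemma}\label{balance}
There is a smooth nowhere vanishing function $b:\s\to\R^3$, constant near $\infty$, such that $(a,r)\mapsto\int b\,d\mu_{a,r}$ vanishes only at $(0,1)$ and has invertible derivative there.
\end{lemma}

\begin{proof}
First let $b$ be the stereographic identification of $\s$ with the unit sphere. The measures $\mu_{a,r}$ form a copy of hyperbolic $3$-space, on which the map in question is $SO(3)$-equivariant. On the axis $a=0$ its value is vertical, with height
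\[ \int\frac{r^2|s|^2-1}{r^2|s|^2+1}\,d\mu_{0,1}. \]
This has positive derivative in $r$, vanishes at $r=1$, and tends to $\pm1$ at the two ends. So there is a single zero, it is nondegenerate, and the norm tends to $1$ at infinity.

A uniformly small change of $b$ changes the map by a uniformly small amount, and by a $C^1$-small amount on compact sets. We may therefore make $b$ constant near $\infty$, keeping its rotational symmetry about the vertical axis. The unique zero still has $a=0$, and rescaling $s$ moves it to $r=1$.
\end{proof}

Fix such a $b$. A $J_t$-line $\ell$ is \emph{balanced} if $\int b\,\ell^*\omega=0$. The balanced $J_0$-lines are exactly the standard ones.

\begin{lemma}\label{generic}
\begin{enumerate}
\item[(a)] Among tame structures, or among compatible ones, the immersive structures form an open, dense, path connected set. The structures for which all lines based at $p$ are regular form an open dense set.
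\item[(b)] If $n=2$ and $J$ is tame, every $J$-line $\ell$ is embedded and regular. Moreover $\xi\mapsto\partial\xi(\infty)$ maps $\{\xi\in\ker D_\ell:\xi(\infty)=0\}$ onto $\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lines are simple and cannot bubble. Hence the lines based at $p$, modulo the affine group $\Aff$ of $\C$, form a compact space, even when $J$ varies in a compact set. This gives openness.

At every line, the linearization of $(J,\ell)\mapsto(\bar\partial_J\ell,\ell(\infty),\partial\ell(\infty))$ is onto (see [OZ]). Indeed, for the first component this is [MS, Proposition 3.2.1]. For the others, take a local solution of $D_\ell\xi=0$ with prescribed value and complex derivative at $\infty$. Cut it off in an annulus of injective immersed points, and absorb the error by varying $J$ near the image of that annulus.

Consider a compact family of structures of dimension $e\le1$. By compactness, finitely many variations of $J$ give this surjectivity at all of its lines. Sard's theorem then gives an arbitrarily small perturbation of the family whose based lines modulo $\Aff$ form a transversely cut out manifold of dimension $e+2n-2$, in which the condition $d\ell(\infty)=0$ has codimension $2n$. So that condition never holds. The case $e=0$ gives both density statements. The case $e=1$, together with openness, gives connectedness.

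(b) Lines are embedded by the adjunction formula. The operator $D_\ell$ is the usual $\bar\partial$ on tangent fields, and it induces a real linear Cauchy--Riemann operator on the normal bundle, which has degree $1$ [HLS]. Zeros of solutions count positively. So if $\xi\in\ker D_\ell$ has a double zero at $\infty$, its normal part vanishes, and $\xi$ is a holomorphic vector field with a double zero. Thus $\xi\mapsto\partial\xi(\infty)$ has a kernel of real dimension $2$. Its domain has dimension at least the index, which is $6$. Hence the dimension is exactly $6$ and the map is onto.
\end{proof}

\section{Properties of a topological gluing map}

This section describes the families of continuous maps which we will later realize, and determines the homology classes that they contain.

Put $\Sigma^\circ=\Sigma-x_0$. Fix a holomorphic function $\zeta:\Sigma^\circ\to\C$ without critical points [GN], with $\zeta=s$ when $g=0$. Then $\zeta_z=\zeta-\zeta(z)$ is a local coordinate centered at $z\in\Sigma^\circ$. Let $\Conf_m$ denote the space of unordered configurations of $m$ distinct points.

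Suppose we are given $u\in\Map_k$, a configuration $\{z_j\}\in\Conf_m(\Sigma^\circ)$, and continuous degree one maps $\ell_j:\s\to\p$ with $\ell_j(\infty)=u(z_j)$. Collapse a small circle about each $z_j$ by a map which is radial in $\zeta_{z_j}$. Applying $u$ and the $\ell_j$ to the resulting wedge gives $u\#(\ell_j)\in\Map_{k+m}$.

\begin{definition}
Let $f:M\to\Map_k$ be continuous, let $C$ be a compact manifold, possibly with boundary, and let $z:C\to\Conf_m(\Sigma^\circ)$ be smooth. Let $Y(f,z)\to M\times C$ be the bundle whose fiber over $(x,\tau)$ consists of all collections $(\ell_j)$ which can be attached to $f(x)$ at $z(\tau)$. Let $S(f,z)$ be the subbundle where all the $\ell_j$ are standard lines. Its fiber is $(S^{2n-1})^m$. The \emph{gluing map} is $\#:Y(f,z)\to\Map_{k+m}$.
\end{definition}

Homotopic maps $f$ give isomorphic bundles $S(f,z)$ and homotopic gluing maps.

Let $C_m\subset\Conf_m(\C)$ be a compact submanifold of codimension zero whose inclusion is a homotopy equivalence. Gluing onto the constant sphere gives a map $\theta_m:S_m\to\Omega^2_m\p$, where $S_m$ is a bundle over $C_m$. Up to homotopy, this is the structure map of the little $2$-disks operad, restricted to degree one holomorphic maps. The following result of F.~Cohen, R.~Cohen, Mann and Milgram [CCMM] builds on [Se] and [BM]; see also [Mi1, Section 3].

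\begin{theorem}\label{ccmm}
For $g=0$, the inclusion $\Hol_m(J_0)\to\Omega^2_m\p$ is injective in homology and has the same image as $\theta_m$. Stably, $\Hol_m(J_0)$ splits off from $\Omega^2_m\p\simeq\Omega^2S^{2n+1}$ as the wedge of the first $m$ Snaith summands. The homology of the $r$th summand begins in dimension $(2n-1)r$. Thus the image contains $H_j$ for $j<(2n-1)(m+1)$. With coefficients in $\Z$ or $\Z/2$, it does not contain $H_j$ for $j=(2n-1)(m+1)$.
\end{theorem}

We will need to extend cohomology classes from $S(f,z)$ to $Y(f,z)$. We write $\partial$ for the part of a bundle lying over $\partial C$.

\begin{lemma}\label{extend}
\begin{enumerate}
\item[(a)] Consider the space of triples $(u,z,\ell)$, where $u\in\Map_k$, $z\in\Sigma^\circ$, and $\ell$ is a continuous degree one sphere with $\ell(\infty)=u(z)$. It has an integral cohomology class $\upsilon$ of degree $2n-1$ which restricts to a generator on each sphere of standard lines. In particular, for $m=1$ the sphere bundle $S(f,z)$ has Euler class zero.
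\item[(b)] Let $f:O\to\Map_k$ be continuous. Let $M\subset O$ be a closed manifold such that $H^*(M;\Z)$ is free and $H^*(O;\Z)\to H^*(M;\Z)$ is onto. Then for every local system $\cL$ on $C$, the restriction
\[ H^*(Y(f,z),\partial;\cL)\to H^*(S(f|_M,z),\partial;\cL) \]
is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space fibers over $\Map_k\times\Sigma^\circ$. This fibration is pulled back, by evaluation, from a fibration over $\p$ with fiber $\Omega^2_1\p$. The bottom class of that fiber transgresses to a multiple of the $n$th power of the hyperplane class. Evaluation at a fixed $z$ is homotopic to evaluation at $x_0$, which is constant. So the hyperplane class pulls back into $H^1(\Map_k)\otimes H^1(\Sigma^\circ)$. Its square is zero because $H^2(\Sigma^\circ)=0$. Since $n\geq2$, the transgression vanishes.

(b) For $0\le r\le m$, let $C^{(r)}\to C$ be the covering which selects $r$ of the $m$ points. Let $\epsilon$ be the local system given by the sign of permutations of the selected points. Steenrod's external power of $\upsilon$ is a class $\upsilon^{[r]}$, with coefficients in $\epsilon$, on the pullback of $Y(f,z)$ to $C^{(r)}$. Locally it is the product of the classes $\upsilon$ of the selected spheres. Multiplying by $\upsilon^{[r]}$ and applying the transfer gives a map
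\[ \bigoplus_r H^{*-(2n-1)r}\bigl(M\times(C^{(r)},\partial C^{(r)});\cL\otimes\epsilon\bigr)\longrightarrow H^*(S(f|_M,z),\partial;\cL). \]
Over a ball in $M\times C$, the analogous map is the K\"unneth isomorphism for a product of $m$ spheres. By Mayer--Vietoris and the five lemma, the displayed map is an isomorphism. By the K\"unneth theorem and our hypothesis, every class on the left extends from $M$ to $O$. The same formula then extends its image to $Y(f,z)$.
\end{proof}

Now let $g\ge1$. Choose a standard system of loops $\alpha_1,\dots,\alpha_{2g}$ at $x_0$ which cuts $\Sigma$ into a disk. Restriction to these loops is a fibration $\mathrm{res}:\Map_k\to(\Omega\p)^{2g}$. Loop multiplication, in either order, gives an equivalence $S^1\times\Omega S^{2n+1}\simeq\Omega\p$. So the Pontryagin ring $\Lambda=H_*((\Omega\p)^{2g})$ has generators $x_i$ of degree $1$ and $y_i$ of degree $2n$, which commute up to sign and satisfy $x_i^2=0$. The monomials $x_Iy^{\mathbf a}$, with $I\subset\{1,\dots,2g\}$ and $\mathbf a\in\Z_{\geq0}^{2g}$, form a basis.

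\begin{lemma}\label{generate}
Let $d\in\{0,g\}$. Suppose that $f_0:T^d\times S^{2n-1}\to\Map_{g+1}$ is such that $\mathrm{res}\circ f_0$ sends the $i$th circle of the torus $T^d$ to $\pm x_i$. Let $k\geq g+1$ and
\[ j<\max\{k-g,\ (2n-1)(k-g)-(2n-2)(2g-d)\}. \]
Then $H_j(\Map_k)$ is spanned by the images of finitely many families, each obtained from $f_0$ by repeatedly replacing a family $f$ with $\#:S(f,z)\to\Map$. In every step except possibly the last, $m=1$ and $C=S^1$.
\end{lemma}

\begin{proof}
The space $\Omega^2\p$ acts on the fibers of $\mathrm{res}$, making it a principal fibration. Its Serre spectral sequence has $E^2=\Lambda\otimes H_*(\Omega^2_0\p)$. If $\xi\in H_q(\Map_{k-m})$ and $\eta\in H_*(\Omega^2_m\p)$, then $\xi\cdot\eta$ has filtration at most $q$ and is represented by $\mathrm{res}_*\xi\otimes\eta$. Therefore these products span $H_j(\Map_k)$ as soon as the classes $\mathrm{res}_*\xi$ run through a basis of $\Lambda$ in degrees $q\le j$.

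We use two kinds of steps. In both, we first deform the given family $f:M\to\Map$ so that its maps are constant on a disk $B$ about $x_0$.

\emph{Step of the first kind.} Attach one line at a point moving around a loop in $\Sigma^\circ$. Choose the loop to cross $\alpha_i$ once, in the final segment of $\alpha_i$ inside $B$, and to miss the other loops. The restriction to the $\alpha$'s changes only for parameters in a small interval $A\subset S^1$ about the crossing, over which $S(f,z)$ is a product. Put
\[ N=(A\times S^{2n-1})/(\partial A\times S^{2n-1})\simeq S^1\vee S^{2n}. \]
Up to homotopy, $\mathrm{res}\circ\#$ is the collapse $S(f,z)\to M\times N$, followed by the loop product of $\mathrm{res}\circ f$ with a map from $N$ to the $i$th factor $\Omega\p$. The last map is adjoint to the family of standard lines at $p$. It therefore takes generators of $H_1(N)$ and $H_{2n}(N)$ to $\pm x_i$ and $\pm y_i$.

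The collapse is onto in homology. Indeed, $H_*(S(f,z))\to H_*(M\times S^1)$ is onto because the Euler class vanishes, and the Gysin lift of $\xi\times[S^1]$ collapses to $\pm\xi\times[S^{2n}]$. So if the image of the old family in $\Lambda$ contains $\lambda$, then that of the new family contains $\lambda x_i$ and $\lambda y_i$.

\emph{Step of the second kind.} Attach $m$ lines along a copy of $C_m$ in a small disk of $B$ which misses the loops. Then $S(f,z)=M\times S_m$, and $\#$ is the action of $\theta_m$ on $f$. By Theorem \ref{ccmm}, we obtain all products of classes of $M$ with classes of $\Omega^2_m\p$ of dimension less than $(2n-1)(m+1)$.

For $I\subset\{1,\dots,d\}$, let $t_I\in\Lambda$ be the image of the corresponding subtorus of $T^d$. Mapping to $(\Omega\mathbb P^\infty)^{2g}\simeq T^{2g}$ shows that $t_I\equiv\pm x_I$ modulo the $y_i$. Hence the products $t_Ix_{I'}y^{\mathbf a}$, with $I'\subset\{d+1,\dots,2g\}$, form a basis of $\Lambda$. Such a product has degree $q\ge|I'|+2n|\mathbf a|$, and it is realized by $|I'|+|\mathbf a|$ steps of the first kind. This leaves $m=k-g-1-|I'|-|\mathbf a|$ lines for a step of the second kind. If $q\le j$, then $|I'|\le\min(j,2g-d)$, and the bound on $j$ gives
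\[ (2n-1)(m+1)\ \ge\ (2n-1)(k-g)-(2n-2)|I'|-q\ >\ j-q . \]
So $m\ge0$, and all the required products are obtained. If $m=0$, the last step is omitted.
\end{proof}

\section{Construction of compact families of $J$-holomorphic maps}

The aim of this section is to realize the construction $S(f,z)$ by equations whose solution set stays compact along the whole path $J_t$. Transversality will be required only at $t=0$.

\begin{definition}
A \emph{system} $\cS$ of degree $k$ consists of a compact manifold $K$, possibly with boundary, a real vector bundle $V\to K$, a smooth section $c$ of $V$, and a smooth family of functions $h_\kappa:\Sigma\to V_\kappa$. An \emph{ideal solution} is a tuple $(t,\kappa,u,D)$, where $(u,D)$ is an ideal $J_t$-map of degree $k$ whose measure satisfies
\begin{equation}\label{system}
\int_\Sigma h_\kappa\,d\mu=c(\kappa).
\end{equation}
It is a \emph{solution} if $D=0$. We write $Z$ for the space of solutions, $\partial Z$ for its part over $\partial K$, and $M$ for its part over $t=0$. We write $Z^J\subset\Hol_k(J)$ for the set of maps occurring at $t=1$.

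The system is \emph{tight} if every ideal solution has $D=0$. It is \emph{transverse} if every map $u$ occurring in $M$ satisfies $H^1(\Sigma,u^*\mathcal O(1)(-x_0))=0$, and \eqref{system} is transverse on both $K\times\Hol_k(J_0)$ and $\partial K\times\Hol_k(J_0)$.
\end{definition}

By the Euler sequence, the vanishing condition makes $u$ regular, so $\Hol_k(J_0)$ is a complex manifold near $u$. For a tight system, $Z$ is compact in the $C^\infty$ topology by (F1). If the system is also transverse, then $M$ is a compact manifold. Its orientation system is the pullback $\mathfrak o$ of that of $TK\oplus V$.

\begin{lemma}\label{continue}
Let $\cS$ be tight and transverse, and suppose that $\check H^*(Z,\partial Z;\mathfrak o)\to H^*(M,\partial M;\mathfrak o)$ is onto. Then $Z^J$ carries the image of $H_*(M)\to H_*(\Map_k)$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Hilbert manifold of based $W^{3,2}$ maps of degree $k$. The Cauchy--Riemann equation and \eqref{system} together define a smooth Fredholm section $\sigma$ over $[0,1]\times K\times\mathcal B$, with zero set $Z$. Take a class in $H_*(M)$ and a neighborhood $U$ of $Z^J$. By hypothesis and the continuity of \v Cech cohomology, the Lefschetz dual of the class extends to a class $\beta\in H^*(O,O|_{\partial K};\mathfrak o)$ on a neighborhood $O$ of $Z$. Shrink $O$ so that its part over $t=1$ maps into $U$.

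Since $Z$ is compact, finitely many smooth sections $\sigma_i$ span the cokernel of the derivative of $\sigma$ in the $\mathcal B$ direction at every point of $Z$. Near $Z\times0$, the pairs $(x,\lambda)$ with $\sigma(x)=\sum\lambda_i\sigma_i(x)$ form a finite dimensional manifold with corners. Choose in it a compact neighborhood of $Z\times0$ lying over $O$. For small $\lambda$, the level set $W$ of $\lambda$ in this neighborhood misses its frontier. For generic small $\lambda$, therefore, $W$ is a compact manifold with faces $W_0$, $W_1$ and $W|_{\partial K}$, the first two lying over $t=0$ and $t=1$. By transversality, $W_0$ is a small isotopic deformation of $M$.

Determinant lines of real linear Cauchy--Riemann operators on a closed surface are canonically oriented, so $W$ has orientation system $\mathfrak o$. Capping $[W]$ with $\beta$ gives a homology in $O$ between $\beta\cap[W_0]$ and $\beta\cap[W_1]$. The first is the given class, and the second lies over $U$.
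\end{proof}

We now raise the degree of a system. Let $\cS$ be tight of degree $k$, and let $z:C\to\Conf_m(\Sigma^\circ)$ be as in Section 3. Give the points $z_j$ positive weights $\rho_j$, depending smoothly on $\tau\in C$.

\begin{definition}
For small $\e>0$, let $\cS_\e$ be the system of degree $k+m$ over $K\times C$ given by
\begin{align}
\int h_\kappa\,d\mu&=c(\kappa)+\sum_jh_\kappa(z_j),\label{old}\\
\int\Bigl(b\bigl(\zeta_{z_j}/\rho_j\e\bigr)-b(\infty)\Bigr)d\mu&=-b(\infty)\qquad\text{for each }j.\label{new}
\end{align}
We write $Z_\e$ and $M_\e$ for its solution spaces.
\end{definition}

The integrand in \eqref{new} is supported within $O(\e)$ of $z_j$ and is extended by zero. Together, the equations \eqref{new} take values in a bundle of rank $3m$ over $C$. We round any corners of $K\times C$; in our applications no solution lies near them.

\begin{lemma}\label{concentrate}
Let $(t_\nu,\kappa_\nu,\tau_\nu,u_\nu,D_\nu)$ be ideal solutions of $\cS_{\e_\nu}$ with $\e_\nu\to0$. After passing to a subsequence, $D_\nu=0$, the parameters converge to some $(t,\kappa,\tau)$, and:
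\begin{enumerate}
\item[(i)] $u_\nu\to u$ in $C^\infty_{loc}$ away from the points $z_j(\tau)$, where $(t,\kappa,u)\in Z$;
\item[(ii)] in the coordinate $s=\zeta_{z_j}/\rho_j\e_\nu$, the maps $u_\nu$ converge in $C^\infty_{loc}(\C)$ to a balanced $J_t$-line $\ell_j$ based at $u(z_j(\tau))$;
\item[(iii)] $\lim_{R\to\infty}\limsup_\nu\operatorname{diam}u_\nu\{R\e_\nu\le|\zeta_{z_j}|\le1/R\}=0$.
\end{enumerate}
The coordinates in (ii) and (iii) are taken at the parameter $\tau_\nu$. In particular, $\cS_\e$ is tight for all small $\e$.
\end{lemma}

\begin{proof}
Take an ideal limit $(u,D)$ by (F1). Equation \eqref{new} forces a definite amount of mass into a disk of radius $O(\e_\nu)$ about $z_j$. Hence $D\ge\sum z_j$. By \eqref{old}, $(u,D-\sum z_j)$ is an ideal solution of $\cS$. Since $\cS$ is tight, $D=\sum z_j$. This proves (i), and shows that exactly one unit of mass concentrates at each $z_j$.

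Now apply (F1) in the coordinate $s$. The limit measure on $\C$ has mass at most $1$. It is therefore zero, a unit point mass, or the area measure of a line. It also satisfies $\int(b-b(\infty))\,d\mu=-b(\infty)$. As $b$ vanishes nowhere, only a balanced line $\ell_j$ is possible.

These lines use up all of the concentrating mass. A point of $D_\nu$ would converge to some $z_j$ and add a further unit, so $D_\nu=0$ for large $\nu$. For the same reason, the area of the annuli in (iii) tends to zero in the double limit. Then (F2) gives (iii), and hence $\ell_j(\infty)=u(z_j)$.
\end{proof}

The lemma lets us take solutions apart. Let $O$ be an open neighborhood of $Z$ in $[0,1]\times K\times\Map_k$, with projection $f:O\to\Map_k$. A solution of $\cS_\e$ sends the annulus $\sqrt\e/2\le|\zeta_{z_j}|\le2\sqrt\e$ to a set whose diameter tends to zero uniformly with $\e$. Using short geodesics and a radial cutoff, deform the map on this annulus so that it becomes constant on the circle $|\zeta_{z_j}|=\sqrt\e$, with the value that it had at $\zeta_{z_j}=\sqrt\e$. Cut along these circles, and extend each piece by constants, using the coordinate $s$ on the inner pieces. For small $\e$ this defines a continuous map over $C$,
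\[ P:Z_\e\longrightarrow Y(f,z). \]
By construction, $\#\circ P$ is homotopic to the projection $Z_\e\to\Map_{k+m}$. Along a sequence as in Lemma \ref{concentrate}, the pieces converge uniformly to $u$ and the $\ell_j$.

\begin{definition}
A system is \emph{good} if it is tight and transverse, $K$ and $V$ are orientable, $\partial Z$ is empty, $H^*(M;\Z)$ is free, and $\check H^*(Z;\Z)\to H^*(M;\Z)$ is onto.
\end{definition}

\begin{theorem}\label{attach}
Let $\cS$ be good, and take all $\rho_j=1$. For all small $\e$, the following hold.
\begin{enumerate}
\item[(a)] The system $\cS_\e$ is tight and transverse. There is a diffeomorphism $M_\e\cong S(f|_M,z)$ under which $M_\e\to\Map_{k+m}$ is homotopic to $\#$.
\item[(b)] The set $Z_\e^J$ carries the image of $\#:H_*(S(f|_M,z))\to H_*(\Map_{k+m})$.
\item[(c)] If $m=1$ and $C=S^1$, then $\cS_\e$ is good.
\end{enumerate}
\end{theorem}

\begin{proof}
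The first three steps concern only $J_0$.

\emph{Step 1: coordinates.} Let $\cQ_k$ be the space of isomorphism classes of pairs $(L,\phi)$, where $L$ is a line bundle of degree $k$ with $H^1(L(-x_0))=0$, and $\phi\in H^0(L)^{n+1}$ has $\phi(x_0)\neq0$ and $[\phi(x_0)]=p$. It is an affine bundle over an open subset of $\operatorname{Pic}^k\Sigma$, and so is a complex manifold of dimension $(n+1)k-ng$. The maps in $M$ correspond to points $u=[\phi]$ at which $\phi$ has no zeros.

Multiply such a $\phi$ by the canonical section of $\mathcal O(\sum z_j)$. This gives a point $\psi\in\cQ_{k+m}$ with simple zeros at the $z_j$. Evaluation of tangent vectors to $\cQ_{k+m}$ at these zeros is onto $(\C^{n+1})^m$, because $H^1(L(-x_0))=0$. Variations of $u$ evaluate to zero, and moving $z_j$ gives the multiples of $\psi'(z_j)$. By counting dimensions, $(u,z)\mapsto\psi$ is an injective immersion with normal bundle $\bigoplus_jT_{u(z_j)}\p$. Represent normal vectors by variations whose values at $z_j$ are orthogonal to $\psi'(z_j)$. We obtain tubular coordinates $G(u,z,v)$ near any compact part of the image. In a suitable trivialization near $z_j$,
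\begin{equation}\label{chart}
G(u,z,v)=\zeta_{z_j}\hat q_j+v_j+O(|\zeta_{z_j}|^2+|v|^2),
\end{equation}
where $\hat q_j$ is a unit vector over $u(z_j)$ and $v_j\perp\hat q_j$.

\emph{Step 2: locating the solutions.} We claim that for small $\e$, every point of $M_\e$ has the form
\begin{equation}\label{form}
\bigl(\kappa,\tau,\ G(u,\,z(\tau)+\e a,\,\e v)\bigr),
\end{equation}
with $(\kappa,u)$ close to $M$, each $a_j$ close to $0$, and each $|v_j|$ close to $1$. Here points are translated using $\zeta$.

It suffices to treat a sequence as in Lemma \ref{concentrate}. Take a hyperplane missing $p$ and the points $u(z_j)$. Its preimage divisors under $u_\nu$ converge to the sum of $\sum z_j$ and its preimage under $u$. So the line bundles converge. The sections converge away from the $z_j$, and hence everywhere by the maximum principle. Thus $u_\nu=G(u'_\nu,z'_\nu,v'_\nu)$, with $u'_\nu\to u$, $z'_\nu\to z(\tau)$ and $v'_\nu\to0$.

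For an index $j$ maximizing $|v'_{\nu,j}|$, formula \eqref{chart} shows that a line forms at center $z'_{\nu,j}$ and scale $|v'_{\nu,j}|$. Only one unit of area concentrates at $z_j$, so this scale is comparable to $\e_\nu$. We may therefore assume that $v'_\nu/\e_\nu\to v$. For every $j$, after rescaling by $\e_\nu$ about $z'_{\nu,j}$, the sections $\e_\nu^{-1}G$ converge to $s\hat q_j+v_j$. This accounts for the unit of area at $z_j$, as a line if $v_j\neq0$ and as a point mass otherwise. Comparison with Lemma \ref{concentrate}(ii) gives $|v_j|=1$ and $z'_{\nu,j}-z_j(\tau_\nu)=o(\e_\nu)$. This proves the claim.

\emph{Step 3: solving the equations.} Substitute \eqref{form} into \eqref{old} and \eqref{new}, and regard them as equations in $(\kappa,\tau,u,a,v)$. We show that they converge in $C^1$ as $\e\to0$.

In the coordinate $s$, the section $\e^{-1}G$ extends smoothly to $\e=0$, with value $(s-a_j)\hat q_j+v_j$. So \eqref{new} converges smoothly to the equation $\int b\,d\mu_{a_j,|v_j|}=0$.

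For \eqref{old}, choose a smooth family of Hermitian metrics on the line bundles. By the Poincar\'e--Lelong formula, $\int h_\kappa\,d\mu$ is the sum of $\frac1{4\pi}\int\log|G|^2\,\Delta h_\kappa$ and a smooth curvature term. This remains true at $\e=0$, where $\mu=u^*\omega+\sum\delta_{z_j}$. By \eqref{chart}, $|G|$ is bounded below by a constant times $\e+\operatorname{dist}(\cdot,z(\tau))$. The first derivatives of $G$ in the parameters are bounded. Hence $\log|G|$ and its first derivatives in the parameters are uniformly integrable, and they converge away from $z(\tau)$. So \eqref{old} converges in $C^1$ to the equation \eqref{system} for $(\kappa,u)$.

By Lemma \ref{balance} and the transversality of $\cS$, the limit equations are transverse for each fixed $\tau$. Their solution set is
\[ \{(\kappa,u)\in M,\ a_j=0,\ |v_j|=1\}=S(f|_M,z). \]
By Step 2 and the implicit function theorem, $\cS_\e$ is transverse, and $M_\e$ is a small deformation of this manifold over $C$.

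\emph{Step 4: topology.} Choose $O$ so small that $H^*(O;\Z)\to H^*(M;\Z)$ is onto. Under the identification from Step 3, $P|_{M_\e}$ converges uniformly to the inclusion $S(f|_M,z)\to Y(f,z)$. For small $\e$ the two maps are therefore homotopic over $C$, along short geodesics. Together with Lemma \ref{concentrate}, this proves (a).

Since $\partial Z$ is empty, Lemma \ref{concentrate} also shows that $\partial Z_\e$ lies over $\partial C$. The orientation system $\mathfrak o$ is pulled back from $C$. By Lemma \ref{extend}(b) and pullback along $P$, every class in $H^*(M_\e,\partial M_\e;\mathfrak o)$ extends to $(Z_\e,\partial Z_\e)$. Lemma \ref{continue} now gives (b).

In case (c), $\mathfrak o$ is trivial and $\partial Z_\e$ is empty. The group $H^*(M_\e;\Z)$ is free by Lemma \ref{extend}(a), and we have just proved the extension property.
\end{proof}

\section{Proofs of the surjectivity theorems}

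To apply Theorem \ref{attach}, we need a good system to start from. The \emph{trivial system} has degree $0$, with $K$ a point and $V=0$. Its only ideal solutions are the constant maps to $p$, so it is tight. When $g=0$ it is good, since $H^1(\s,\mathcal O(-1))=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{attach}(b) to the trivial system, with $m=k$ and $C=C_k$. The compact set $Z^J_\e$ carries the image of $\theta_k$. Theorem \ref{ccmm} identifies this image.
\end{proof}

For the rest of the section let $g\ge1$. The constant map is now obstructed, and we will start in degree $g+1$ instead. The next lemma describes the obstruction. We use the notation of Lemma \ref{concentrate}. Let $\Sigma_r$ be the complement of the disks $|\zeta_{z_j}|<r$. For a holomorphic $1$-form $\eta$, write $\eta(z_j)$ for the value of $\eta/d\zeta$ at $z_j$.

\begin{lemma}\label{residue}
Take a convergent sequence of almost complex structures near $0\in\C^N$, all equal to $i$ at $0$. Let $F_\nu$ be pseudoholomorphic maps from $\Sigma_{R_0\e_\nu}$ to a sufficiently small ball about $0$, with $F_\nu(x_0)=0$. Suppose that in the coordinate $s$ at $z_j$ they converge in $C^\infty_{loc}$ to a map of the form $d_j/s+O(|s|^{-2})$. Then for every holomorphic $1$-form $\eta$ on $\Sigma$,
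\[ \sum_j\rho_j\,\eta(z_j)\,d_j=0. \]
\end{lemma}

\begin{proof}
Drop the index $\nu$. Let $A(r)=\int_{\Sigma_r}F^*\omega_{\C^N}$ for $2R_0\e\le r\le r_0$, where $r_0$ is small and fixed. The integrand is comparable to $|dF|^2$. Let $I(r)=\sum_j\int|\partial_\vartheta F|^2d\vartheta$, integrated over the boundary circles of $\Sigma_r$. The theorems of Stokes and Wirtinger give $A\le I/2$. If the ball is small enough, then $-rA'\ge3I/4$. Hence $rA'\le-\frac32A$. The initial value $A(2R_0\e)$ is bounded, so $A(r)=O((\e/r)^{3/2})$.

Now let $r$ denote the distance to the nearest $z_j$, truncated at $r_0$. By (F3) and the condition $F(x_0)=0$, we have
\[ |dF|=O(\e^{3/4}r^{-7/4}),\qquad |F|=O(\e^{3/4}r^{-3/4}) \]
wherever $r/\e$ is large. The equation gives $|\bar\partial F|=O(|F||dF|)$. So for large $R$, Stokes' theorem yields
\[ \frac1\e\sum_j\oint_{|\zeta_{z_j}|=R\e}F\eta=O\Bigl(\frac1\e\int_{\Sigma_{R\e}}|\bar\partial F|\Bigr)=O(R^{-1/2}+\e^{1/2}). \]
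Let $\nu\to\infty$ and then $R\to\infty$. The left side tends to $2\pi i\sum\rho_j\eta(z_j)d_j$.
\end{proof}

\begin{definition}
Let $\cU$ be the set of tuples $(z_0,\dots,z_g)$ of distinct points of $\Sigma^\circ$ such that no nonzero holomorphic $1$-form vanishes at $g$ of them.
\end{definition}

This is a nonempty Zariski open set. For $z\in\cU$ there is a unique vector $(\lambda_0,\dots,\lambda_g)$ with $\lambda_0=1$ and $\sum\lambda_j\eta(z_j)=0$ for all $\eta$. All of the $\lambda_j$ are nonzero.

\begin{theorem}\label{base}
Suppose that every $J_t$ is immersive, and let $z:T^d\to\cU$ be smooth. Then there is a good system of degree $g+1$ with $M\cong T^d\times S^{2n-1}$. Its maps at $t=0$ have the form $[1:F]$, where $F:\Sigma\to\C^n$ is meromorphic with simple poles arbitrarily close to the points $z_j$.
\end{theorem}

\begin{proof}
Let $Q\subset(0,\infty)^g$ be a large compact smooth ball. Form $\cS_\e$ from the trivial system, with $C=T^d\times Q$, with $\rho_0=1$, and with $(\rho_1,\dots,\rho_g)\in Q$. For small $\e$ it is tight by Lemma \ref{concentrate}.

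Take a sequence as in that lemma. Use charts centered at $p$ in which $J_{t_\nu}(p)=i$, and write $\ell_j(s)=d_j/s+O(|s|^{-2})$. By parts (i) and (iii), Lemma \ref{residue} applies for large $R_0$. It gives $\rho_jd_j=\lambda_jd_0$. The balanced $J_t$-lines based at $p$ form a compact set, because balancing excludes concentration at a point. Since all $J_t$ are immersive, the norms $|d_j|$ lie between two positive constants which do not depend on $Q$. So the limiting weights lie in a fixed compact set. Choose $Q$ to contain this set in its interior. Then $\partial Z_\e$ is empty for small $\e$.

At $t=0$ a solution is a map $[1:F]$ with $F(x_0)=0$. By Lemma \ref{concentrate}, $F$ has one simple pole $z'_j=z_j+\e a_j$ near each $z_j$, with $a_j$ small and with residue of size comparable to $\e$. It has no other poles. By the Mittag-Leffler theorem, the residues which can occur, relative to $\zeta$, are exactly $\e\lambda_j(z')v$ with $v\in\C^n-0$. Moreover $F$ is determined by $(z',v)$. In the coordinate $s$ at $z_j$, the map converges, smoothly in all parameters, to $[\rho_js-a_j:\lambda_jv]$. By Lemma \ref{balance}, the limit of \eqref{new} is transverse, and its solutions are given by
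\[ a_j=0,\qquad|v|=1,\qquad\rho_j=|\lambda_j|. \]
Thus $M_\e\cong T^d\times S^{2n-1}$ is cut out transversely.

Since $z'\in\cU$, the bundle $L=\mathcal O(\sum z'_j)$ has $h^0(L)=2$. Its canonical section does not vanish at $x_0$, so $h^0(L(-x_0))=1$, and $H^1(L(-x_0))=0$ by Riemann--Roch.

Finally, the cohomology ring of $M_\e$ is generated by the classes from $T^d$ and by the class $\upsilon$ of the sphere which $P$ cuts off at $z_0$. All of these classes are defined on $Z_\e$.
\end{proof}

\begin{lemma}\label{torus}
Suppose that $\Sigma$ is a double cover of $\s$, or that $(\Sigma,x_0)$ is general. Then there is a smooth map $z:T^g\to\cU$ such that the cycles swept out by $\sum z_j$ along the $g$ circles form the first half of a symplectic basis of $H_1(\Sigma;\Z)$.
\end{lemma}

\begin{proof}
On a double cover, every effective canonical divisor is pulled back from a divisor of degree $g-1$ on $\s$. So a tuple whose points have distinct images in $\s$ belongs to $\cU$. Choose $g$ disjoint closed disks in $\s$, each containing exactly two branch points in its interior, whose boundaries avoid the branch points and the image of $x_0$. Let $z_1,\dots,z_g$ run around closed lifts of these boundaries, and let $z_0\ne x_0$ be a fixed point lying over none of the disks. The lifts are the usual $a$-cycles.

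Now take an algebraic family of pointed curves, over a smooth irreducible base, in which every pointed curve of genus $g$ occurs. The sets $\cU$ are the fibers of a smooth morphism to this base. By [V, Corollaire 5.1], that morphism is a locally trivial topological bundle over a dense Zariski open set, which is connected. Our torus persists in all nearby fibers, and hence in some fiber over this open set. It can then be transported along paths to every other such fiber, and smoothed. Transport preserves the condition on homology classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
By Lemma \ref{generic}, we may choose the path $J_t$ to consist of immersive structures. Apply Theorem \ref{base} with $d=0$, or with $d=g$ and the torus of Lemma \ref{torus}.

If the poles of a loop of maps sweep out a cycle $\gamma$, then $\mathrm{res}$ sends the loop to $\pm\sum_i(\gamma\cdot\alpha_i)x_i$. Indeed, the coefficient of $x_i$ counts the points of $S^1\times\alpha_i$ which map to the hyperplane at infinity. Every symplectic basis is realized by a standard system of loops. So we can choose the $\alpha_i$ in such a way that $M\to\Map_{g+1}$ satisfies the hypothesis of Lemma \ref{generate}.

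Each family in that lemma is realized, up to homotopy, by successive applications of Theorem \ref{attach}. Each new $\e$ is chosen after the earlier ones have been fixed, and the intermediate systems are good by part (c). The homology of the family is then carried by a compact subset of $\Hol_k(J)$, by part (b), or by Lemma \ref{continue} if no step is needed. Take the union of these finitely many compact sets. The values $d=0$ and $d=g$ give the two stated ranges.
\end{proof}

\section{Singular homology}

It remains to pass from neighborhoods of $\Hol_k(J)$ to the space itself, and to show that this is not always possible in singular homology.

\begin{lemma}\label{regular}
In Theorem \ref{attach}, suppose that the maps in $Z^J$ are regular, and that so are all $J$-lines based at points of their images. Then the maps in $Z^J_\e$ are regular for small $\e$. If $n=2$, the same conclusion holds for the system of Theorem \ref{base}.
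\end{lemma}

\begin{proof}
Suppose that $u_\nu$ is a sequence of nonregular solutions at $t=1$, converging as in Lemma \ref{concentrate}. All sections over $\Sigma$ below are required to vanish at $x_0$. Then $\dim\ker D_{u_\nu}>N$, where $N=2(n+1)\deg u_\nu-2ng$ is the index.

Let $\mathcal K$ be the space of tuples $(\xi,(\xi_j))$ with $\xi\in\ker D_u$, $\xi_j\in\ker D_{\ell_j}$ and $\xi_j(\infty)=\xi(z_j)$. In the first case, regularity gives $\dim\mathcal K=N$. In the second case $\xi=0$, and we add to the definition of $\mathcal K$ the conditions $\sum\rho_j\eta(z_j)\partial\xi_j(\infty)=0$ for all $\eta$, with derivatives taken in the coordinate $1/s$. By Lemma \ref{generic}(b), these are $2ng$ independent real conditions, so again $\dim\mathcal K=N$.

Choose $N$ real functionals, given by evaluation at points away from the nodes, which separate the elements of $\mathcal K$. There are sections $\xi_\nu\in\ker D_{u_\nu}$ of supremum norm $1$ on which the corresponding functionals vanish. A subsequence converges on each punctured component to a bounded solution, which extends over the punctures.

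For any constant $\delta$, the pair $(u_\nu,\delta\xi_\nu)$ is pseudoholomorphic for the tangent lift of $J$ to $T\p$. Take $\delta$ small. Then (F2) shows that the oscillation of $\xi_\nu$ on the annuli of Lemma \ref{concentrate}(iii) tends to zero in the double limit. So the limit satisfies the matching conditions and has norm $1$. In the second case, Lemma \ref{residue} applied to $(u_\nu,\delta\xi_\nu)$ gives the additional conditions. We have found a nonzero element of $\mathcal K$ on which all the functionals vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}(a) and (b)]
(a) A class which vanishes in $\check H^j(\Hol_k(J))$ vanishes on some neighborhood of our compact set. It then pairs trivially with every class carried by that set, and so it is zero.

(b) In each case, the compact set can be chosen to have an open neighborhood $N$ in $\Hol_k(J)$ which is an absolute neighborhood retract. In the first and third cases, Lemmas \ref{generic} and \ref{regular} let us take $N$ to be a manifold. If $J$ is real analytic, the Cauchy--Riemann section is analytic in Sobolev charts. By the analytic implicit function theorem, $\Hol_k(J)$ is then locally a finite dimensional real analytic set, and so it is locally triangulable [L].

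Thus $N$ is a retract of an open subset of $\Map_k$. On a small neighborhood $U$ of the compact set, the retraction is uniformly close to the inclusion. The two maps are therefore homotopic in $\Map_k$, and $H_*(U)\to H_*(\Map_k)$ factors through $H_*(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}(c)]
We insert a topologist's sine curve into the space of lines.

\emph{Step 1: lines as graphs.} Use affine coordinates $[s:1:w]$, with $w\in\C^{n-1}$, and let $H\ni p$ be the hyperplane at infinity. Given a smooth compactly supported $F:\C\times\C^{n-1}\to\C^{n-1}$, define
\[ J(\dot s,\dot w)=(i\dot s,\ i\dot w-2iF\,\overline{\dot s}). \]
This extends by $J_0$ over $H$. Conjugation by a small dilation in $w$ makes $J$ uniformly close to $J_0$, and hence tame. It does not affect our conclusion, so we may ignore the size of $F$.

A line based at $p$ either lies in $H$ or meets $H$ only at $\infty$, transversally. In the second case its $s$-component is affine. Up to $\Aff$, it is then the graph of a bounded solution of $\partial w/\partial\bar s=F(s,w)$. Equivalently,
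\[ w=c+T\bigl(F(\cdot,w)\bigr),\qquad c=w(\infty),\qquad T\varphi(s)=\frac1\pi\int\frac{\varphi(\sigma)}{s-\sigma}\,dA(\sigma). \]
For large $|c|$ the solution is constant. The linear homotopy from $w$ to $c$ therefore deforms the inclusion $\Hol_1(J)\to\Omega^2_1\p$ to a map $\Psi:\Hol_1(J)\to\Hol_1(J_0)$.

\emph{Step 2: the choice of $F$.} Let $\varphi$ be radial, supported in an annulus, and have integral $\pi A$. Expanding the kernel of $T$ shows the following. For $l\ge1$, $T(s^l\varphi)$ equals $-As^{l-1}$ inside the inner circle and $0$ outside the outer circle. For $l\le0$, it equals $0$ inside and $As^{l-1}$ outside.

Choose radial functions $\psi_\pm$, supported in $1<|s|<2$, such that $\int\psi_\pm|s|^{2l}dA$ equals $-\pi$ for $l=\pm1$ and vanishes for the other two values $l\in\{-1,0,1\}$. Put $\psi=\psi_-+s^2\psi_+$. Then $T\psi$ vanishes off the annulus, while $T(\psi/\bar s)$ and $T(\psi\bar s)$ both equal $1$ for $|s|\le1$ and $0$ for $|s|\ge2$.

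For small $\delta$, let $\varphi_1,\varphi_2\ge0$ be radial functions with integral $\pi$, supported in $0<|s|<\delta$ and in $1/\delta<|s|<2/\delta$ respectively. Let $G_1,G_2:\C\to\C$ be smooth, bounded and Lipschitz. Set
\[ F=\chi(w)\bigl(\psi\bar w_2,\ \ \varphi_1G_1(w_1)-s^2\varphi_2G_2(w_1),\ \ 0,\dots,0\bigr), \]
where $0\le\chi\le1$ is a cutoff function. For solutions with $|c|<1$, first $w_2$ and then $w_1$ is bounded independently of $\chi$, and the other components are constant. We choose $\chi$ to equal $1$ on a ball so large that it contains the values of all these solutions.

Take such a solution, and put
\[ x=w_1(0),\qquad o=\sup_{|s|\le\delta}|w_1-x|+\sup_{|s|\ge1/\delta}|w_1-c_1|. \]
On $1\le|s|\le2$ we have
\[ w_2=\text{constant}+G_1(x)/s+G_2(c_1)s+O(o), \]
where the implied constant is independent of $\delta$. Hence $w_1=c_1+O(o)$ on $|s|\ge2$, and
\[ w_1=c_1+\overline{G_1(x)}+\overline{G_2(c_1)}+O(o)\quad\text{on }|s|\le1. \]
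The function $w_1$ is holomorphic in both regions, so the Schwarz lemma gives $o=O(\delta o)$. For small $\delta$ it follows that $o=0$, and therefore
\begin{equation}\label{reduced}
x-\overline{G_1(x)}=c_1+\overline{G_2(c_1)}.
\end{equation}

Let $\gamma:\R\to\R$ be a smooth function which vanishes on $[-1,1]$, has the sign of its argument elsewhere, and is the identity outside $[-2,2]$. Choose $G_1$ and $G_2$ so that for $|c_1|<1$, equation \eqref{reduced} reads
\[ \gamma(\operatorname{Re}x)+i\operatorname{Im}x=e^{-1/|c_1|}\sin(1/|c_1|). \]
Let $W\subset\C^2$ be the solution set of this equation, and let $I=W\cap\{c_1=0\}$. Along a path in $W$ leaving $I$, the real number $x$ would take values greater than $1$ and less than $-1$ arbitrarily soon after the departure. This is impossible, so $I$ is a path component of $W$. Consequently $H_*(W,W-I)=H_*(I)$, and the map $c_1:(W,W-I)\to(\C,\C-0)$ is zero in homology.

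\emph{Step 3: the homology calculation.} Let $E\subset\Hol_1(J_0)\cong\C\times(\C^n-0)$ be the closed set of parametrizations of the graph $w=0$. Its complement is homotopy equivalent to $S^{2n-3}$. So $H_{2n-1}(\Hol_1(J_0))$ injects into the homology relative to this complement. Now excise all lines except the graphs with $|c|<1$. By Step 2, the map of pairs induced by $\Psi$ then factors through
\[ \Aff\times(W,W-I)\times(\C^{n-2},\C^{n-2}-0)\longrightarrow\Aff\times(\C,\C-0)\times(\C^{n-2},\C^{n-2}-0). \]
This map is zero in homology by the K\"unneth theorem. Hence $\Psi_*=0$ on $H_{2n-1}$.
\end{proof}

\paragraph{Remark} Theorem \ref{main} also gives information above the stable range. Let $g=0$ and work over a field. The argument for Theorem \ref{singular}(a) shows that a cohomology class of $\Omega^2_k\p$ which vanishes on $\Hol_k(J)$ also vanishes on $\Hol_k(J_0)$. Restriction to $\Hol_k(J_0)$ is onto by Theorem \ref{ccmm}. Hence
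\[ \dim\check H^j(\Hol_k(J))\ \ge\ \dim H^j(\Hol_k(J_0)) \]
for all $j$, $k$, $n$ and every tame $J$. That is, the standard complex structure minimizes every \v Cech Betti number of the space of based rational curves.

\paragraph{References}
\begin{description}
\item[{[Be]}] Beraldo D.: Stability for holomorphic spheres in rationally connected varieties. arXiv:2612.51002.
\item[{[BM]}] Boyer C.P., Mann B.M.: Monopoles, non-linear $\sigma$ models, and two-fold loop spaces. Comm. Math. Phys. 115, 571--594 (1988).
\item[{[CCMM]}] Cohen F.R., Cohen R.L., Mann B.M., Milgram R.J.: The topology of rational functions and divisors of surfaces. Acta Math. 166, 163--221 (1991).
\item[{[CJS]}] Cohen R.L., Jones J.D.S., Segal G.B.: Stability for holomorphic spheres and Morse theory. arXiv:math/9904185.
\item[{[D]}] Donaldson S.K.: An application of gauge theory to four dimensional topology. J. Differential Geom. 18 (1983).
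\item[{[ES]}] Ekholm T., Shende V.: Ghost bubble censorship. arXiv:2212.05835.
\item[{[F]}] Floer A.: Cuplength estimates on Lagrangian intersections. Comm. Pure Appl. Math. 42 (1989).
\item[{[G]}] Gromov M.: Pseudo holomorphic curves in symplectic manifolds. Invent. Math. 82, 307--347 (1985).
\item[{[GN]}] Gunning R.C., Narasimhan R.: Immersion of open Riemann surfaces. Math. Ann. 174 (1967).
\item[{[He]}] Hersch J.: Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. C. R. Acad. Sci. Paris 270 (1970).
\item[{[Ho]}] Hofer H.: Lusternik--Schnirelman-theory for Lagrangian intersections. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).
\item[{[HLS]}] Hofer H., Lizan V., Sikorav J.-C.: On genericity for holomorphic curves in four-dimensional almost-complex manifolds. J. Geom. Anal. 7, 149--159 (1997).
\item[{[I]}] Ionel E.-N.: Genus 1 enumerative invariants in $\p$ with fixed $j$ invariant. Duke Math. J. 94 (1998).
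\item[{[L]}] {\L}ojasiewicz S.: Triangulation of semi-analytic sets. Ann. Scuola Norm. Sup. Pisa 18 (1964).
\item[{[Mc]}] McDuff D.: Examples of symplectic structures. Invent. Math. 89 (1987).
\item[{[MS]}] McDuff D., Salamon D.: $J$-holomorphic curves and symplectic topology, second edition. Amer. Math. Soc., 2012.
\item[{[Mi1]}] Miller J.: Homological stability properties of spaces of rational $J$-holomorphic curves in $\mathbb P^2$. Algebr. Geom. Topol. 13, 453--478 (2013).
\item[{[Mi2]}] Miller J.: The topology of the space of $J$-holomorphic maps to $\C P^2$. Geom. Topol. 19, 1829--1894 (2015).
\item[{[OZ]}] Oh Y.-G., Zhu K.: Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$. arXiv:0805.3581.
\item[{[Sa]}] Savelyev Y.: On configuration spaces of stable maps. arXiv:1104.5440.
\item[{[Se]}] Segal G.B.: The topology of spaces of rational functions. Acta Math. 143, 39--72 (1979).
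\item[{[SW]}] Smith I., Ward A.: Mapping-space Gromov--Witten classes and the Fano variety of lines. arXiv:2611.05324.
\item[{[T]}] Taubes C.H.: The stable topology of self-dual moduli spaces. J. Differential Geom. 29 (1989).
\item[{[V]}] Verdier J.-L.: Stratifications de Whitney et th\'eor\`eme de Bertini--Sard. Invent. Math. 36 (1976).
\item[{[Z]}] Zinger A.: Enumeration of genus-two curves with a fixed complex structure in $\mathbb P^2$ and $\mathbb P^3$. J. Differential Geom. 65 (2003).
\end{description}

\end{document}
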